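\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Tight contact structures and Mazur type manifolds]{Tight Contact Structures on the Boundaries of Mazur Type Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the boundary of every Mazur type $4$--manifold carries a tight contact structure, with either orientation. The surgery exact triangle through $S^1\times S^2$ moves a nonzero contact invariant from one framing of the $2$--handle to all the others, so it is enough to find one good framing. To find it, we prove that every nonzero surgery of small slope on a nontrivial null-homologous knot with irreducible exterior in a rational homology sphere has a taut foliation. This extends a theorem of Li and Roberts for knots in $S^3$. As a further application, all surgeries on hyperbolic nontrivial band sums carry tight contact structures.
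\end{abstract}

\maketitle

\section{Mazur Type Manifolds and Tightness}

Attach a $2$--handle with framing $k$ to $S^1\times B^3$ along a knot $K$ which generates $H_1(S^1\times S^2)$. The result is a contractible manifold $W(k)$, called a Mazur type manifold. Our goal is to prove that $\partial W(k)$ and $-\partial W(k)$ admit positive tight contact structures for every $K$ and every $k$.

It is not known which irreducible rational homology spheres admit tight contact structures. One orientation of the Poincar\'e sphere does not, \cite{EH}. The problem is solved for Seifert fibered spaces, \cite{LS2}, and for negative surgeries on knots in $S^3$, \cite{LWZ}, but it is open for hyperbolic manifolds, see \cite[Question 1.1]{KT}. For a general Mazur type manifold the only source of examples known to us is the Stein structure that $W(k)$ has when $k$ is negative enough, \cite{Go}. This covers half of the framings, and some Mazur type manifolds are not symplectic fillings at all, \cite{Cav}.

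Our starting point is an idea of Akbulut and Karakurt, \cite{AK}. Zero surgery on the meridian $\gamma$ of the $2$--handle gives back $S^1\times S^2$, so by the exact triangle the Floer homology of $\partial W(k)$ is independent of $k$, up to grading. One may then work at whichever framing is convenient. They used a framing which gives a plumbing. We will use one which gives a taut foliation.

We say that $M$ is a \emph{knot manifold} if it is the exterior of a null-homologous knot in a rational homology sphere, is irreducible, and is not a solid torus. Let $\lambda\subset\partial M$ be the longitude, and let $S$ be a surface of minimal genus $g\geq 1$ bounded by $\lambda$. Write $M(\alpha)$ for the Dehn filling along $\alpha$. If $\mu$ meets $\lambda$ once, the core $\gamma$ of $M(\mu)$ is null-homologous and its Seifert framing is $\lambda$. The exterior of the knot $K$ above is irreducible, so it is a knot manifold unless it is a solid torus. In this case $M(\lambda)=S^1\times S^2$, and the fillings $M(\mu)$ are the manifolds $\partial W(k)$.

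We need three standard facts. Floer homology is taken over $\mathbb{Z}/2\mathbb{Z}$.

First, a contact structure $\xi$ on $Y$ has an invariant $c^+(\xi)\in HF^+(-Y)$ which vanishes if $\xi$ is overtwisted, \cite{OS}. Suppose $(Y,\xi)$ is obtained from $(Y',\xi')$ by Legendrian surgery, and view the trace $X$ as a cobordism from $-Y$ to $-Y'$. By \cite[Lemma 2.11]{Gh},
\begin{equation}\label{eqn:nat}
F^+_{X,\mathfrak{s}}(c^+(\xi))=
\begin{cases}
c^+(\xi')&\text{if $\mathfrak{s}$ is the canonical $\mathrm{Spin}^c$ structure,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular Legendrian surgery preserves the nonvanishing of $c^+$.

Second, contact $(+1)$--surgery on a knot is undone by Legendrian surgery on its push-off, and every negative contact surgery is a Legendrian surgery on a link, \cite{DG}.

Third, a co-oriented taut topological foliation of a rational homology sphere can be isotoped so that it has a continuous tangent plane field, \cite{Cal}, \cite{CKR}, which is a $C^0$ limit of positive weakly fillable contact structures, \cite{ET}, \cite{B}, \cite{KR}. On a rational homology sphere such structures are strongly fillable, so they have $c^+\neq0$, \cite{Gh}.

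Our first proposition is the contact version of the framing independence in \cite{AK}. The use of exact triangles to prove that contact $(+1)$--surgeries are tight is due to Lisca and Stipsicz, \cite{LS1}.

\begin{prop}\label{prop:move}
Let $M$ be a knot manifold such that $M(\lambda)$ contains a non-separating sphere. Suppose that for some $\mu$ meeting $\lambda$ once, $Y=M(\mu)$ has a contact structure $\xi$ with $c^+(\xi)\neq0$ in which $\gamma$ has a Legendrian representative $L$ with $tb(L)=0$. Then $M(\alpha)$ has a contact structure with $c^+\neq0$ for every $\alpha\neq\lambda$.
\end{prop}

\begin{proof}
Let $Y_r$ denote the result of $r$--surgery on $\gamma$, so that $Y_0=M(\lambda)$. Contact $(+1)$--surgery on $L$ gives a contact structure $\xi'$ on $Y_1$, and $\xi$ is recovered from $\xi'$ by a Legendrian surgery with trace $X$.

Consider the exact triangle of $-Y$, $-Y_1$ and $-Y_0$ with coefficients in the Novikov field $\Lambda$, twisted by a meridian of $\gamma$, \cite[Theorem 3.1]{AP}. The meridian has nonzero intersection number with the sphere, so the twisted homology of $-Y_0$ is zero, \cite{AP}, \cite{N}. The other two manifolds are rational homology spheres. Therefore, for suitable exponents $n(\mathfrak{s})$, the map
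$$\sum_{\mathfrak{s}}t^{n(\mathfrak{s})}F^+_{X,\mathfrak{s}}:HF^+(-Y)\otimes\Lambda\longrightarrow HF^+(-Y_1)\otimes\Lambda$$
is an isomorphism. By equation \ref{eqn:nat} it sends $c^+(\xi)$ to a multiple of $c^+(\xi')$. Hence $c^+(\xi')\neq0$.

The Legendrian push-off of $L$ is a copy of $\lambda$. In $Y_1$ it is isotopic to the new core, and its contact framing is still the Seifert framing. So the argument can be repeated, and the hypothesis holds for $Y_{1/n}$ for every $n\geq1$. Finally, any filling with $\alpha\neq\lambda$ has the form $Y_{1/x}$ with $x\in\mathbb{Q}$. It is the result of $1/(x-n)$--surgery on the core of $Y_{1/n}$. For $n>x$ this is a negative contact surgery, which preserves the nonvanishing of $c^+$.
\end{proof}

Next we give a way to find the Legendrian knot. For strongly quasipositive knots in $S^3$ the statement goes back to Rudolph.

\begin{prop}\label{prop:tb}
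Suppose that a transverse knot in a tight contact manifold bounds a surface $S$ of genus $g\geq1$ and has self-linking number $2g-1$. Then it is smoothly isotopic to a Legendrian knot with $tb=0$.
\end{prop}

\begin{proof}
Take a Legendrian approximation with $tb=-n<0$ and make $S$ convex, \cite{H}. Its dividing set contains $n$ arcs and splits $S$ into $S_+$ and $S_-$. We have $rot=\chi(S_+)-\chi(S_-)$ and $\chi(S)=\chi(S_+)+\chi(S_-)-n$. So the equation $tb-rot=-\chi(S)$ says that $\chi(S_-)=n$. By tightness no closed dividing curve bounds a disk. Hence the Euler characteristic of a component of $S_-$ is at most the number of dividing arcs in its boundary, and equality must hold for each component. It follows that every dividing arc cuts off a disk along $\partial S$.

There is therefore a curve $L\subset S$ which is parallel to $\partial S$ and misses the dividing set. If there is no closed dividing curve, create two by folding along a non-separating curve disjoint from $L$, \cite{H}. Now $L$ is non-isolating, and its Legendrian realization has $tb=0$.
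\end{proof}

The good framing comes from the following theorem, which is proved in section \ref{sec:fol}.

\begin{thm}\label{thm:fol}
Let $M$ be a knot manifold. For every rational slope $\alpha\neq\lambda$ which is close enough to $\lambda$, the manifold $M(\alpha)$ has a co-oriented taut foliation, and the core of the filling is a transversal meeting every leaf. For some such $\alpha$ meeting $\lambda$ once, the core has self-linking number $2g-1$ with respect to this foliation.
\end{thm}

For knots in $S^3$ the existence of these foliations is a theorem of Li and Roberts, \cite{LR}, and for fibered knots it goes back to Roberts, \cite{R}. Massoni, \cite{M}, obtains them whenever $M(\lambda)$ has a taut foliation, other than one by spheres, which is transverse to the core. That hypothesis fails in the case we need.

\begin{thm}\label{thm:main}
Let $M$ be a knot manifold such that $M(\lambda)$ contains a non-separating sphere. For every $\alpha\neq\lambda$, both $M(\alpha)$ and $-M(\alpha)$ admit tight contact structures with $c^+\neq0$.
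\end{thm}

\begin{proof}
Approximate the foliation in the last sentence of Theorem \ref{thm:fol} by a contact structure $\xi$ with $c^+(\xi)\neq0$. The core is transverse to $\xi$ and still has self-linking number $2g-1$. Now apply Propositions \ref{prop:tb} and \ref{prop:move}. The hypotheses also hold for $-M$.
\end{proof}

\begin{cor}\label{cor:mazur}
The boundary of every Mazur type manifold admits a tight contact structure with either orientation. The same is true of every Dehn surgery on a knot which generates $H_1(S^1\times S^2)$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} applies unless the surgery is trivial or the exterior is a solid torus. In those cases the result is $S^1\times S^2$, $S^3$ or a lens space.
\end{proof}

\begin{cor}\label{cor:lo}
Let $\gamma$ be a knot in an integral homology sphere whose exterior is irreducible and is not a solid torus. For all but finitely many $n$, the result of $1/n$--surgery on $\gamma$ has a co-oriented taut foliation and a left orderable fundamental group. In particular this holds for all but finitely many of the manifolds $\partial W(k)$, unless the exterior of $K$ is a solid torus.
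\end{cor}

\begin{proof}
The slopes $1/n$ converge to $\lambda$. An integral homology sphere with a co-oriented taut foliation has a left orderable fundamental group, \cite[Theorem 8.1]{BH}.
\end{proof}

\begin{rem}
Culler and Dunfield, \cite{CD}, proved orderability near the longitude under hypotheses which include a simple root of the Alexander polynomial on the unit circle. The curve $\gamma\subset\partial W(k)$ has trivial Alexander polynomial. In view of \cite{CT}, the L-space conjecture predicts that no framing has to be excluded in the last statement of Corollary \ref{cor:lo}. We do not prove this, and we do not know whether the contact structures of Corollary \ref{cor:mazur} are always fillable.
\end{rem}

\section{Construction of the Foliations}\label{sec:fol}

In this section we prove Theorem \ref{thm:fol}. We first build a foliation of $M$ which has $S$ as a leaf, and whose holonomy on $\partial M$ moves points in one direction only. Then we perturb away the closed curves on $\partial M$ and adjust the slope. Throughout, $\lambda$ is oriented as $\partial S$, and $\ell$ is one of the two oriented curves $\pm\lambda$. Foliations are topological and co-oriented.

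\subsection{From the longitude to decomposing surfaces:}

Call an oriented closed curve in $M$ \emph{positive} if it represents a nonempty product of conjugates of $\ell$ in $\pi_1(M)$. Call it \emph{negative} if its reverse is positive.

\begin{lem}\label{lem:pos}
No positive curve is null-homotopic.
\end{lem}

\begin{proof}
Otherwise a planar surface with $n\geq1$ boundary components maps to $M$ and represents $\pm n[S]\in H_2(M,\partial M)$. The singular Thurston norm equals the embedded one, \cite[Corollary 6.18]{G1}. So $\max(n-2,0)\geq n(2g-1)$, which is false.
\end{proof}

We use the language of sutured manifolds, \cite{G1}, \cite{J2}. By a \emph{piece} we mean a connected taut balanced sutured manifold $N$ obtained from $M$ by cutting along $S$, and then along a sequence of surfaces without closed components. Its boundary consists of $R_+$, $R_-$ and some annuli, the sutures. Every component of $R_\pm$ has nonempty boundary. Since $H_2(M)=0$, the Mayer--Vietoris sequence gives $H_2(N)=0$. Hence $\partial N$ is connected and has genus $b_1(N)$. The \emph{rank} of $N$ is the rank of its sutured Floer homology.

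A \emph{product annulus} has one boundary circle in $R_+$ and the other in $R_-$. A piece is \emph{reduced} if every incompressible product annulus is parallel to a suture. A \emph{horizontal surface} has no closed components, has the cores of the sutures as its boundary, and has the same relative homology class and Euler characteristic as $R_+$. A piece is \emph{horizontally prime} if every horizontal surface is parallel to $R_+$ or $R_-$. A \emph{groomed} surface meets each component $V$ of $R_\pm$ either in a possibly empty family of parallel, coherently oriented, non-separating closed curves, or in arcs which meet each circle of $\partial V$ coherently.

We quote the following results of Gabai and Juh\'asz.

\begin{thm}\label{thm:sut}
Let $N$ be a piece.
\begin{enumerate}
\item Every nonzero class in $H^1(N;\mathbb{Z})$ is dual to a groomed surface without closed components which decomposes $N$ into pieces.
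\item Finitely many incompressible product annuli decompose $N$ into reduced pieces, whose ranks are at most the rank of $N$.
\item If $N$ is not horizontally prime, then a horizontal surface decomposes it into pieces of smaller rank.
\item If $N$ is reduced, horizontally prime and not a product, then for each nonzero class the surface in (1) can be chosen so that the resulting pieces have smaller rank.
\end{enumerate}
\end{thm}

Part (1) is \cite[Lemma 0.7]{G2} in the form given in \cite[Section 4]{J2}, and part (2) is in \cite[Sections 2 and 5]{J2}. Part (3) holds because the rank is multiplicative under horizontal decomposition and equals one only for products, \cite{J1}. Part (4) holds because the sutured Floer polytope of such a piece has dimension $b_1(N)$, while the decomposition keeps only the face determined by the class, \cite[Sections 4 and 6]{J2}.

\begin{lem}\label{lem:cone}
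If a piece $N$ is not a product, then there is a nonzero $z\in H^1(N;\mathbb{Z})$ such that $z(s)\leq0$ whenever $s$ is an oriented core of a suture and $s$ is positive.
\end{lem}

\begin{proof}
A piece bounded by a sphere is a product ball, so $b=b_1(N)\geq1$. Let $s_1,\dots,s_m$ be the positive cores, and suppose that there is no such $z$. By duality for convex cones, the $s_i$ span $H_1(N;\mathbb{Q})$ and satisfy a relation $\sum a_is_i=0$ with all $a_i>0$.

Being disjoint, the $s_i$ span a subspace of $H_1(\partial N;\mathbb{Q})$ of dimension at most $b$. So this subspace has dimension $b$ and injects into $H_1(N;\mathbb{Q})$. It follows that the components $Q$ of $\partial N-\bigcup s_i$ are planar, and that $\sum a_is_i=\partial\sum n_QQ$ for some numbers $n_Q$. Choose $Q$ with $n_Q$ maximal. Each of its boundary curves, with the boundary orientation, is one of the $s_i$. Since $Q$ is planar, a product of conjugates of these positive curves is trivial. This contradicts Lemma \ref{lem:pos}.
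\end{proof}

\subsection{From decomposing surfaces to foliated pieces:}

Consider foliations of a piece $N$ in which the components of $R_+$ and $R_-$ are leaves, co-oriented outward and inward respectively, and which meet each suture $S^1\times I$ in a foliation transverse to the intervals. Orient $I$ upward, from $R_-$ to $R_+$. An oriented core $s$ then has a holonomy $h_s:I\to I$, defined up to conjugacy. We call such a foliation \emph{adapted} if
\begin{itemize}
\item[(i)] $h_s\geq\id$ whenever $s$ is positive, and
\item[(ii)] the closure of every leaf contains a compact leaf with nonempty boundary.
\end{itemize}

The next lemma follows Gabai's gluing construction, \cite[Section 5]{G1}. The new point is to keep track of (i).

\begin{lem}\label{lem:glue}
Suppose that $\Sigma$ decomposes a piece $N$ into a union of pieces $N'$. Assume that $\Sigma$ is a horizontal surface, an incompressible product annulus, or a groomed surface without closed components whose dual class is $\leq0$ on all positive cores. If $N'$ has an adapted foliation, then so does $N$.
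\end{lem}

\begin{proof}
Add product collars to $R_\pm(N')$, so that every holonomy is the identity near the ends of $I$. Glue the two copies of $\Sigma$ together. The result is a foliated copy of $N$, except that $R_+$ has a step along each component $c$ of $\Sigma\cap R_+$. A wall $c\times I$, which is part of the sutures of $N'$, rises from the \emph{low} side of $c$ to its \emph{high} side. For each component $V$ of $R_+$ which meets $\Sigma$, we level the steps by attaching foliated $I$--bundles over components of $V-\Sigma$. The same is done upside down on $R_-$. There are three cases.

\smallskip
(a) \emph{$\Sigma\cap V$ consists of arcs.} Attach a product bundle over each component. Along each arc, glue the lower half of the bundle on the low side to the wall, and glue its upper half to the bundle on the high side.

Each component of $V-\Sigma$ touches a suture crossed by $\Sigma$, and all the crossings of that suture are coherent. Going around it in the right direction iterates the map $x\mapsto(1+x)/2$. So all leaves which meet these bundles accumulate on $V$.

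\smallskip
(b) \emph{$\Sigma\cap V$ consists of parallel non-separating curves $c_i$, $i\in\mathbb{Z}/m\mathbb{Z}$.} Number the components of $V-\Sigma$ so that $Q_i$ is on the low side of $c_i$ and $Q_{i+1}$ is on the high side. Let $h_i$ be the holonomy of the wall over $c_i$. Let $u_i$ be the homeomorphism of $I$ which acts as $h_i,h_{i+1},h_{i+2},\dots$ on consecutive blocks accumulating at the top.

Intersection with a closed curve in $V$ that meets each $c_i$ once defines a homomorphism $\pi_1(Q_i)\to\mathbb{Z}$. Foliate $Q_i\times I$ by sending $1\in\mathbb{Z}$ to $u_i$. Since $u_i$ is $h_i$ with $u_{i+1}$ stacked on top, the bundles and the walls fit together. The holonomy added along $\partial V$ is trivial. A loop in $V$ shifts the blocks by its intersection number with $\bigcup c_i$. So again all leaves which meet the bundles accumulate on $V$.

\smallskip
(c) \emph{$\Sigma$ is a product annulus and $c=\Sigma\cap V$ separates $V$.} Let $Q$ be the low side and let $h$ be the holonomy of the wall. We attach a single bundle, over $Q$, with holonomy $h$ along $c$.

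Suppose $Q$ has positive genus. Choose a homeomorphism $v$ of $I$ without interior fixed points which moves an interval containing the support of $h$ off itself. Then $h=[u,v]$, where $u=\prod_{n\geq0}v^nhv^{-n}$. Use $u$ and $v$ as the holonomies of one handle, with trivial holonomy on the other handles and boundary circles. The interior leaves of this bundle accumulate on its top, which is part of the new $V$.

Suppose $Q$ is planar. It is not a disk. Orient its other boundary circles $b_1,\dots,b_m$ so that $c$ is a product of conjugates of the $b_j$. If some $b_j$ is neither positive nor negative, give it the holonomy $h$. If the $b_j$ are all positive or all negative, then so is $c$. In that case $h$ has the correct sign by (i), and we give it to $b_1$. In the remaining case, give $\max(h,\id)$ to a positive $b_j$ and $\min(h,\id)$ to a negative one. These two maps move disjoint sets of points, and their product is $h$. All other $b_j$ receive the identity.

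Reversing the orientation of a product annulus exchanges the low and high sides and does not change $N'$. So if case (c) occurs on $R_+$, we may assume that the low side there has a boundary circle other than $c$.

\smallskip
We now check (i). A suture which is not crossed by $\Sigma$ is a stack of sutures of $N'$ and of boundary annuli of the new bundles. The holonomy of each layer has the correct sign. On a suture which is crossed by $\Sigma$, the leaves run parallel to the arcs of $\partial\Sigma$ and then spiral to the two boundary circles as in (a). If its core $s$ is positive, then $s$ crosses $\Sigma$ against the co-orientation. So $s$ is isotopic to a downward transversal, which means that $h_s$ moves every interior point up.

For (ii), every leaf meets $N'$. So its closure contains a compact leaf $L_0$ of $N'$ with nonempty boundary, and hence contains the leaf $L$ of $N$ through $L_0$. If $L$ meets a bundle from (a) or (b), or an interior level of a bundle of positive genus from (c), then it accumulates on a component of $R_\pm(N)$ and we are done. Otherwise there are two possibilities.

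If $L_0$ is an interior leaf of $N'$, then it meets the walls at fixed points of their holonomies. So $L$ is $L_0$ with finitely many copies of planar surfaces $Q$ attached, and each copy has boundary on the sutures of $N$. If $L_0$ lies in $R_\pm(N')$, then $L$ is a component of $R_\pm(N)$, a component of $\Sigma$, or the union of a product annulus with its two low sides. In every case $L$ is compact and has nonempty boundary.
\end{proof}

\begin{prop}\label{prop:adapted}
Every piece has an adapted foliation.
\end{prop}

\begin{proof}
We use induction on the rank, applying Lemma \ref{lem:glue} at each step. By Theorem \ref{thm:sut}(2) we may assume that the piece is reduced. If it is a product, take the product foliation. If it is not horizontally prime, use Theorem \ref{thm:sut}(3). Otherwise use Theorem \ref{thm:sut}(4) with the class given by Lemma \ref{lem:cone}.
\end{proof}

\subsection{From foliated pieces to the knot manifold:}

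\begin{prop}\label{prop:first}
There is a foliation $\F$ of $M$, transverse to $\partial M$, with the following properties.
\begin{enumerate}
\item It has finitely many compact leaves. They are Seifert surfaces, one of them is $S$, and the closure of every leaf contains one of them.
\item The holonomy along $\ell$ on $\partial M$ is $\geq\id$, and it is the identity near each compact leaf.
\item Each compact leaf contains a simple closed curve whose holonomy is contracting on both sides.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:sut}(3), finitely many disjoint Seifert surfaces of genus $g$, including $S$, cut $M$ into horizontally prime pieces with one suture each. Let $N$ be one of them. The image of $H^1(N;\mathbb{Q})$ in $H^1(R_+;\mathbb{Q})\oplus H^1(R_-;\mathbb{Q})$ is Lagrangian, so it is contained in neither summand. Choose an integral class $z$ which is nonzero on both $R_+$ and $R_-$. It vanishes on the suture, since the suture bounds $R_+$.

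Decompose $N$ along a groomed surface $\Sigma$ dual to $z$, foliate the resulting pieces by Proposition \ref{prop:adapted}, and apply Lemma \ref{lem:glue}. Case (b) occurs on both $R_+$ and $R_-$. Hence the holonomy of the suture is the identity near its ends. Moreover, a loop $a$ in $R_\pm$ with $z(a)\neq0$ has contracting or expanding holonomy according to the sign of $z(a)$.

We claim that $N$ has no compact leaf $L$ other than $R_\pm$. By (ii) such a leaf has nonempty boundary, and its boundary circles are coherently oriented. A connected non-separating surface represents a primitive class, so there is just one circle. Evaluating the relative Euler class of the foliation gives $\chi(L)=\chi(R_+)$. So $L$ is horizontal, hence parallel to $R_+$ or $R_-$, and $z|_L\neq0$. On the other hand $L$ misses the bundles of case (b), because it is compact. So it can be made disjoint from $\Sigma$, and $z|_L=0$. This proves the claim.

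Reassemble $M$, inserting a product $R\times I$ along each of the cutting surfaces $R$. Foliate it with holonomy $v^{e(a)}$ along a loop $a$, where $v$ has no interior fixed point. Here $e\in H^1(R;\mathbb{Z})$ is a nonzero class proportional to neither of the two classes $z|_R$ coming from the adjacent pieces. Properties (1) and (2) are clear. On each compact leaf, contraction on the two sides is governed by the signs of two linearly independent classes. Some primitive homology class has the required signs, and it is represented by a simple closed curve. This gives (3).
\end{proof}

\subsection{From one-sided holonomy to positive rotation number:}\label{sec:rot}

Fix a one-dimensional foliation transverse to $\F$, and call its direction \emph{vertical}. We choose it so that on $\partial M$ it consists of circles meeting $\lambda$ once. Let $\mu$ be their class, oriented upward. The holonomy along $\ell$ is a homeomorphism of a vertical circle. It has a lift $f:\mathbb{R}\to\mathbb{R}$ with fixed points, and $f\geq\id$.

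A \emph{strip} is an embedded rectangle $b\times J$ in which the arcs $b\times\{x\}$ lie in leaves and the copies of the interval $J$ are vertical. Let $\phi$ be a homeomorphism of $J$ which is the identity near the ends. We use two moves.

\smallskip
\emph{Move A.} Suppose both vertical sides of the strip lie on $\partial M$. Cut along the strip and reglue by $\phi$. This inserts $\phi^{\pm1}$ into the boundary holonomy at each of the two sides.

\smallskip
\emph{Move B.} Suppose one side lies on $\partial M$ and the other lies on a vertical annulus $A$, which is otherwise disjoint from the strip. Let $\theta:J\to J$ be the return map of the leaves on $A$. Assume that $\theta\phi$ is conjugate to $\theta$ by a homeomorphism which is the identity near the ends of $J$. Cut along $A$, then cut along the strip and reglue it by $\phi$. The two copies of $A$ now have return maps $\theta$ and $\theta\phi$, and we reglue them by the conjugacy. This inserts $\phi^{\pm1}$ into the boundary holonomy at one place only.

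\smallskip
Move A is the shearing along product disks used in \cite{R} and \cite{LR}. Move B imitates the use of attracting holonomy in \cite{ET}; compare also \cite{M}. All the gluings preserve vertical lines. So each move produces a foliation of $M$ transverse to the same vertical foliation.

In each compact leaf take the curve of Proposition \ref{prop:first}(3) and join it to $\partial M$ by an arc. Thickening vertically gives an annulus and a strip. Choose the coordinate $J=[-3,3]$ so that $\theta(x)=x/2$ and $f=\id$ on $J$. Choose $\phi$ supported in $[-1,1]$, without fixed points in $(-1,1)$, and with Lipschitz constant less than $2$. Then $\theta\phi$ is a contraction. So the identity on $1\leq|x|\leq3$ extends inward, one fundamental domain at a time, to a conjugacy between $\theta$ and $\theta\phi$. Perform Move B at every compact leaf, choosing the direction of $\phi$ so that the boundary leaves are pushed up. Call the result $\F_0$ and its boundary holonomy $f_0$.

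We have $f_0\geq\id$. At each of the strips, $f_0>\id$ on $(-1,1)$ and $f_0=\id$ on $[1,3]$. Let $C\subset\partial M$ be the union of the closed boundary leaves of $\F_0$. It is compact.

Every leaf of $\F_0$ meets $\partial M-C$. Indeed, by Proposition \ref{prop:first}(1) every point is joined, inside its leaf of $\F$, to one of the strips at a height in $(-1,1)$. Follow this path until it first meets one of the strips or annuli at such a height. From there the leaf of $\F_0$ runs along the annulus and the strip to $\partial M$, where it arrives at a height in $(-1,1)$.

Hence each closed boundary leaf crosses the first side of a strip whose second side lies in $\partial M-C$. By compactness finitely many of these strips suffice, even after they are slightly narrowed. Perform Move A on them one after another. Use homeomorphisms which depend continuously on a parameter $t\geq0$ and equal the identity for $t=0$. For $t>0$ we require that they never push down at the first side, and push strictly up on its narrowed part.

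The strips may cross each other, but this does no harm. The earlier moves keep a later strip vertical, and for small $t$ they change the holonomy along it by a small amount. So it still contains a strip of almost the same width. We obtain foliations $\F_t$ whose boundary holonomies $f_t$ depend continuously on $t$.

We claim that $f_t>\id$ for small $t>0$. A boundary leaf which starts near $C$ stays near $C$ for one turn. So it misses the second sides of the strips and can only be pushed up. If it starts on $C$, it is pushed strictly up. Thus $f_t>\id$ near the fixed points of $f_0$. Away from those points $f_0-\id$ has a positive lower bound, and the claim follows by continuity.

The rotation number of $f_t$ is continuous in $t$. It is zero for $t=0$ and positive for small $t>0$. Therefore every sufficiently small positive number is the rotation number of some $f_t$ with $t$ small. Every leaf of $\F_t$ still meets $\partial M$, because a path to $\partial M$ which is interrupted by a reglued strip can follow that strip to $\partial M$ instead.

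\subsection{From rotation number to Dehn filling:}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Let $p/q>0$ be small, and choose a small $t$ such that $f_t$ has rotation number $p/q$. Return to the annulus and the strip that we used at $S$. On $[1,2]$ the map $f_t$ moves every point up by a small amount. So a periodic orbit has two adjacent points which bound an interval $J_0\subset[5/4,7/4]$.

The first return map to $J_0$ is the $q$-th power of the boundary holonomy. Insert its inverse into the boundary holonomy, extended by the identity outside $J_0$. After this every point is periodic. The insertion can be made by Move B, with some $\psi$ supported in $J_0$. Indeed, the return map $\theta_t$ of the annulus is close to $x/2$ on $[1,3]$. So the intervals $\theta_t^n(J_0)$, $n\geq0$, are disjoint and converge to a point, and the homeomorphism
$$\prod_{n\geq1}\theta_t^n\,\psi\,\theta_t^{-n}$$
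conjugates $\theta_t$ to $\theta_t\psi$. A leaf affected by this move runs along the annulus and the strip to $\partial M$. So every leaf still meets $\partial M$.

The boundary is now foliated by circles in the class $\alpha=q\ell+p\mu$. Capping them with meridian disks gives a co-oriented foliation of $M(\alpha)$. The core is a transversal meeting every leaf, so the foliation is taut. The two choices $\ell=\pm\lambda$ give all rational slopes on the two sides of $\lambda$ which are close enough to it.

Finally, take $\ell=-\lambda$ and $p=1$, so that $\alpha=\mu-q\lambda$. Orient the core $\gamma$ upward. The vertical circles cross the meridian disks positively, so in the filling torus $\mu$ is homologous to $q\gamma$. Since $\alpha$ bounds there, $\lambda$ is homologous to $\gamma$. Thus $S$ extends by an annulus to an oriented Seifert surface of the positive transversal $\gamma$.

The self-linking number of $\gamma$ is minus the Euler number of the plane field on this surface, relative to the radial direction in the filling torus. Over $S$ the plane field is transverse to the vertical direction, so it is isomorphic to $TS$. This isomorphism takes the radial direction to the normal direction of $\partial S$. Hence the self-linking number is $-\chi(S)=2g-1$.
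\end{proof}

\section{Some Knots All of Whose Surgeries Are Tight}

So far we have used Theorem \ref{thm:main} only when $M(\lambda)=S^1\times S^2$. Allowing other summands gives a result about knots in $S^3$. Negative surgeries on all knots are tight, \cite{LWZ}, but positive ones need not be, as $+1$--surgery on the right-handed trefoil shows, \cite{EH}.

A \emph{band sum} is a knot obtained by joining the two components of a split link with a band. It is \emph{nontrivial} if no splitting sphere meets the band in a single arc. Every ribbon knot of fusion number one, other than the unknot, is an example.

\begin{prop}
Let $P\subset S^3$ be a hyperbolic knot which is a nontrivial band sum. Then $S^3_r(P)$ admits a tight contact structure, with either orientation, for every $r\in\mathbb{Q}$.
\end{prop}

\begin{proof}
For $r=0$ there is a taut foliation, \cite{G3}, and its contact approximations are tight, \cite{B}, \cite{KR}. Suppose $r\neq0$. Let $\gamma$ be a small circle around the band, and let $M$ be its exterior in $S^3_r(P)$. The circle $\gamma$ is null-homologous because it has linking number zero with $P$.

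Twisting a nontrivial band changes the knot, \cite{W}, so the link $P\cup\gamma$ is not split. Thus $M$ is obtained by surgery on a knot in a solid torus which does not lie in a ball. By \cite{Sc}, such a surgery is irreducible and has incompressible boundary, unless the knot is a braid or a cable in the solid torus. The first is excluded because the winding number is zero, and the second because $P$ is hyperbolic. So $M$ is a knot manifold.

A splitting sphere can be taken to meet the band in cocore arcs, whose algebraic number is one. Remove a disk around each arc, and extend the resulting circles to $\gamma$ by concentric tubes around the band. This gives a planar surface in $M$ whose boundary consists of copies of $\lambda$ with algebraic sum one. It caps off to a non-separating sphere in $M(\lambda)$. Now apply Theorem \ref{thm:main} to the meridian of $\gamma$.
\end{proof}

\end{document}
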